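\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BC{\mathbb{C}}
\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\cB{\mathscr{B}}
\newcommand\cD{\mathscr{D}}
\newcommand\cI{\mathscr{I}}
\newcommand\cL{\mathscr{L}}
\newcommand\cP{\mathscr{P}}
\newcommand\cS{\mathscr{S}}
\newcommand\cT{\mathscr{T}}
\newcommand\cU{\mathscr{U}}
\newcommand\bV{\mathbf{V}}
\newcommand\bw{\mathbf{w}}
\newcommand\dmu{\,\mathrm{d}\mu}
\newcommand\e{\mathrm{e}}
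\newcommand\vep{\varepsilon}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}
\newcommand\Xfin{X^k_{\mathrm{fin}}}
\newcommand\Xat{X^k_{\mathrm{at}}}
\newcommand\GB{GBMO^k_s}
\newcommand\Lloc{L^2_{\mathrm{loc}}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The dual of Hardy-type spaces on locally doubling manifolds]
{H\"older regularity, the resolvent equation\\
and the dual of Hardy-type spaces\\ on locally doubling manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mauceri, Meda and Vallarino identified the dual of the Hardy-type space
$X^k(M)$ with a space of $BMO$ type, taken modulo $k$-quasi-harmonic
functions. They assumed a lower Ricci bound, positive injectivity radius, a
spectral gap and, for $k\geq2$, bounds on $2k-2$ derivatives of the Ricci
tensor. We prove that the lower Ricci bound alone suffices, for every $k$ and
at every scale. This follows from a necessary and sufficient condition: on a
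locally doubling manifold with a local spectral gap, the duality is equivalent
to the atomic decomposition of $X^k(M)$, and to a scale invariant H\"older
estimate for the solutions of $(\sigma+\cL)^kV=0$. If the first Dirichlet
eigenvalue of balls of bounded radius $r$ is at least $c\,r^{-2}$, then the
duality is equivalent to the local Poincar\'e inequality. We also give
manifolds with spectral gap on which it fails.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of C.~Fefferman \cite{FS}, the bounded linear functionals on
$H^1(\BR^n)$ are given by integration against those functions whose mean square
distance from the constants is bounded uniformly over all balls. Mauceri, Meda
and Vallarino \cite{MMV3} found a counterpart of this theorem on a class of
noncompact manifolds, in which quasi-harmonic functions take the place of the
constants. Here we study how much geometry their theorem requires.

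Let $M$ be a complete connected noncompact Riemannian manifold, with measure
$\mu$ and nonnegative Laplace--Beltrami operator $\cL$. Let $H^1(M)$ be the
Hardy space of Carbonaro, Mauceri and Meda \cite{CMM}, whose atoms have integral
zero and live on balls of radius at most one. For an integer $k\geq1$ and
$\sigma>0$, the Hardy-type space of \cite{MMV1} is
$$
X^k(M)=\cU^k\bigl(H^1(M)\bigr),\qquad \cU=\cL(\sigma+\cL)^{-1}.
$$
It was designed for endpoint estimates for operators that are singular at
infinity, such as Riesz transforms and imaginary powers of $\cL$. A function $V$
is \emph{$k$-quasi-harmonic} if $\cL^kV$ is constant, and $q_k(M)$ is the space
of such functions on $M$. Write $\cB_s$ for the family of balls of radius at
most $s$. The space $\GB(M)$ is defined by the finiteness of
\begin{equation}\label{f: GBMO}
\norm{G}{\GB}=\sup_{B\in\cB_s}\,\inf_V
\Bigl(\frac1{\mu(B)}\int_B|G-V|^2\dmu\Bigr)^{1/2},
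\end{equation}
where $V$ ranges over the $k$-quasi-harmonic functions in $L^2(B)$. The main
theorem of \cite{MMV3} says that integration induces an isomorphism
\begin{equation}\label{f: duality}
X^k(M)^*\cong \GB(M)/q_k(M)
\end{equation}
when $s$ is less than the injectivity radius, $\sigma$ is large enough and
\begin{itemize}
\item[(a)] the Ricci tensor is bounded from below;
\item[(b)] the injectivity radius is positive;
\item[(c)] the bottom $b$ of the $L^2$ spectrum of $\cL$ is positive;
\item[(d)] if $k\geq2$, the tensors $\nabla^j\mathrm{Ric}$, $0\le j\le 2k-2$,
are bounded.
\end{itemize}
Its proof rests on the atomic decomposition obtained in \cite{MMV2}.

Later work on the related spaces of fractional order \cite{MaMV,MaMVV} retains
(a)--(c), whereas the duality for Goldberg's local Hardy space is available
under (a) alone \cite{MVo}. On doubling spaces, two-sided Gaussian bounds are
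known to suffice for the Hardy space attached to $\cL$ to agree with that of
Coifman and Weiss \cite{AMR,DP}. For duality theorems with other nonstandard
cancellation conditions, see \cite{PS,BL}. As far as we know,
\eqref{f: duality} has not been proved with any of (a)--(d) removed.

We show that \emph{hypotheses} (b), (c) \emph{and} (d) \emph{can all be
dropped}: under (a), the duality \eqref{f: duality} and the atomic decomposition
hold for all $k\ge1$, $\sigma>0$ and $s>0$. Thus $M$ may collapse at infinity,
and may have polynomial growth or finite volume.

This is a consequence of a characterisation of \eqref{f: duality}. Denote by
$r_B$ the radius of a ball $B$, by $\lambda_1(B)$ its first Dirichlet eigenvalue
and by $f_B$ the mean of $f$ on $B$. Each of the following conditions asks that
for every $R>0$ there be a constant $C$ such that the stated inequality holds
for all $B$ in $\cB_R$:
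\begin{itemize}
\item[(D)] $\mu(2B)\le C\mu(B)$ \ (local doubling);
\item[(P)] $\int_B|f-f_B|^2\dmu\le C r_B^2\int_B|\nabla f|^2\dmu$ for all smooth
$f$ \ (local Poincar\'e inequality);
\item[(F)] $\lambda_1(B)\geq C^{-1}r_B^{-2}$ \ (local Friedrichs inequality);
\item[(G)] $\lambda_1(B)\geq C^{-1}$ \ (local spectral gap).
\end{itemize}
Hypothesis (a) implies (D) and (P), by the Bishop--Gromov theorem and by
\cite{Bu}. Together, (D) and (P) imply (F). Condition (G) follows from (F), and
also from (c). Our main result, Theorem~\ref{t: main}, states that under (D) and
(G) the following are equivalent:
\begin{itemize}
\item[(i)] the duality \eqref{f: duality};
\item[(ii)] the atomic decomposition of $X^k(M)$;
\item[(iii)] a scale invariant interior H\"older estimate for the solutions of
$(\sigma+\cL)^kV=0$ on balls in $\cB_1$.
\end{itemize}
Under (D) and (F), each of them is equivalent to (P); see
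Corollary~\ref{c: Poincare}. We do not know whether (D) and (G) are themselves
necessary for \eqref{f: duality}. Some local hypothesis is needed, for
\eqref{f: duality} fails on a Cartan--Hadamard surface with spectral gap, and
also on a manifold that satisfies (D), (F) and (c).

The proof reverses the order of \cite{MMV2,MMV3}: we establish the duality first
and deduce the atomic decomposition from it. In \cite{MMV3} a function $G$ in
$\GB(M)$ is produced from a function $g$ in $BMO(M)$ by solving, in effect,
$\cL^kG=(\sigma+\cL)^kg$. We solve this equation for $g$. At unit scale we use
finite propagation speed \cite{CGT}, which is also a tool in \cite{MMV2}, and
the $L^1$ boundedness of the resolvent. At small scales we use Campanato's
iteration \cite{Ca}. The uniform estimates involve only Lipschitz cutoff
functions, and this is why (b) and (d) disappear. For the necessity of (iii) we
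test the duality on solutions multiplied by a cutoff of double logarithmic type.
The passage from (iii) to (P) is a variant of results of Hebisch and
Saloff-Coste \cite{HS} and of Bernicot, Coulhon and Frey \cite{BCF}, where a
Sobolev inequality is assumed in place of (F); see also \cite{Y}.

Section~\ref{s: resolvent} deals with the equation $(\sigma+\cL)h=f$ for data of
bounded oscillation. Section~\ref{s: Holder} relates H\"older estimates to $BMO$
and to (P). The Hardy-type spaces are set up in Section~\ref{s: background}, and
Section~\ref{s: dual} contains the main theorem. In Section~\ref{s: atomic} we
compute the dual of the atomic space isometrically, without assuming (P). The
counterexamples are in Section~\ref{s: examples}.

The letter $C$ stands for a constant that may change from line to line. It may
depend on $M$, $k$, $\sigma$ and $s$, but not on the balls and functions
involved, unless we say so. Results of \cite{MMV3} are numbered as in the arXiv
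version.

\section{Solvability of the resolvent equation}\label{s: resolvent}

From now on $M$ is complete, connected and noncompact, $k$ is a positive
integer, $\sigma$ and $s$ are positive numbers, and
$$
\cP=\sigma+\cL .
$$
Balls are open, $c_B$ is the centre of $B$, and $tB=B(c_B,tr_B)$. For scalar or
vector valued functions we set
$$
[f]_B=\Bigl(\frac1{\mu(B)}\int_B|f|^2\dmu\Bigr)^{1/2},\qquad
\osc(f,B)=[f-f_B]_B=\inf_c\,[f-c]_B .
$$
Differential equations are meant in the sense of distributions, and elliptic
regularity is used without mention.

Assume (D). For every $R$ there are $C,\kappa,\nu>0$ such that
\begin{equation}\label{f: doubling}
C^{-1}\Bigl(\frac{r_{B'}}{r_B}\Bigr)^{2\nu}\le\frac{\mu(B')}{\mu(B)}
\le C\Bigl(\frac{r_{B'}}{r_B}\Bigr)^{2\kappa}
\end{equation}
whenever $B\cap B'\ne\emptyset$ and $r_{B'}\le r_B\le R$. The upper bound follows
by iteration from the fact that, $M$ being connected and unbounded, $3B$ always
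contains a ball of radius $r_B$ disjoint from $B$. If also $B'\subset B$, then
\begin{equation}\label{f: osc}
\osc(f,B')+|f_{B'}-f_B|\le2\,[f-f_B]_{B'}\le C\,(r_B/r_{B'})^{\nu}\osc(f,B).
\end{equation}

We begin with an interior estimate that needs no geometric hypothesis.

\begin{lemma}\label{l: interior}
Let $Q$ be a monic polynomial of degree $m\geq1$. Suppose that $B\in\cB_1$,
$V\in L^2(B)$ and $Q(\cL)V=0$ in $B$. Put $V_j=(r_B^2\cL)^jV$ and
$\bV=(V_0,\dots,V_{m-1})$. Then $|\cL\bV|\le Cr_B^{-2}|\bV|$ in $B$, and
$$
\norm{\bV}{L^2(B/2)}+r_B\norm{\nabla V}{L^2(B/2)}\le C\norm{V}{L^2(B)},
$$
where $C$ depends only on $Q$.
\end{lemma}

\begin{proof}
Since $r_B\le1$, the equation gives $|V_m|\le C|\bV|$, which proves the first
claim. Choose a Lipschitz function $\chi$ with compact support in $B$, with
$0\le\chi\le1$, $\chi=1$ on $B/2$ and $|\nabla\chi|\le4/r_B$. The quantities
$$
t_{2j}=\norm{\chi^{2j}V_j}{L^2(B)},\qquad
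t_{2j+1}=r_B\norm{\chi^{2j+1}\nabla V_j}{L^2(B)}
$$
are finite. Integrate by parts in $r_B^2\int\chi^{4j+2}|\nabla V_j|^2\dmu$ and,
for $j\geq1$, in $r_B^2\int\chi^{4j}\,\overline{V_j}\,\cL V_{j-1}\dmu$. This gives
$$
t_i^2\le t_{i-1}t_{i+1}+C\,t_{i-1}t_i,\qquad 1\le i<2m .
$$
Hence $t_i\le\vep t_{i+1}+C_\vep t_{i-1}$ for every $\vep>0$. Induction on $i$
yields $t_i\le\vep t_{i+1}+C_\vep t_0$, and therefore
$t_i\le\vep t_{2m}+C_\vep t_0$, for all $\vep>0$ and $i<2m$. As
$t_{2m}\le C\sum_{j<m}t_{2j}$, we conclude that $t_i\le Ct_0$ for all $i\le2m$.
\end{proof}

Let $W$ and $Z$ be the subspaces of $\Lloc(M)$ defined by the finiteness of
$$
\norm fW=\sup_{x\in M}\,[f]_{B(x,1)}\qquad\text{and}\qquad
\norm fZ=\sup_{x\in M}\,\osc\bigl(f,B(x,1)\bigr).
$$

\begin{lemma}\label{l: WZ}
Assume {\rm(D)}.
\begin{enumerate}
\item[(i)] Replacing the radius $1$ by a fixed $r>0$ in $\norm\cdot W$ or
$\norm\cdot Z$ gives an equivalent seminorm.
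\item[(ii)] Every $f$ in $Z$ can be written as $f_0+\ell$, with $\ell$ Lipschitz
and $\norm{f_0}W+\norm{\nabla\ell}\infty\le C\norm fZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $W$, part (i) follows by covering the larger ball with boundedly many
smaller ones. Now suppose that $\osc(f,B(x,r))\le1$ for all $x$. Take a maximal
$r/10$-separated set $\{x_i\}$. The balls $B_i=B(x_i,r/5)$ have bounded overlap
and carry a uniformly Lipschitz partition of unity $\{\psi_i\}$. Put
$\ell=\sum_if_{B_i}\psi_i$. If $B_i$ meets $B(x,r/2)$, then $B_i\subset B(x,r)$,
and $|f_{B_i}-f_{B(x,r)}|\le C$ by \eqref{f: osc}. Thus
$|\ell-f_{B(x,r)}|+|\nabla\ell|\le C$ on $B(x,r/2)$, so that
$\norm{f-\ell}W+\norm{\nabla\ell}\infty\le C$. This proves (ii). It also bounds
the oscillation of $f$ on the balls of any other fixed radius, which completes
the proof of (i).
\end{proof}

\begin{definition}
We say that the mean value inequality (M) holds if $\sup_{B/2}|V|\le C\,[V]_B$
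whenever $B\in\cB_1$, $V\in L^2(B)$ and $\cP^kV$ is constant in $B$.
\end{definition}

Under (D) and (M), if such a $V$ is bounded and $r_B=1$, then
\begin{equation}\label{f: L1 mean}
\sup_{B/2}|V|\le\frac C{\mu(B)}\int_B|V|\dmu .
\end{equation}
Indeed, let $\delta(x)=1-d(x,c_B)$ and $K=\sup_B\delta^{2\nu}|V|$. By (M) on
$B(x,\delta(x)/2)$ and \eqref{f: doubling},
$|V(x)|^2\le CK\delta(x)^{-4\nu}\,|V|_B$. Hence $K\le C\,|V|_B$.

In the rest of this section $\{B_i\}$ is a cover of $M$ by balls of radius $1/4$
with $1/4$-separated centres. Under (D) the balls $4B_i$ have bounded overlap.

\begin{lemma}\label{l: resolvent}
Assume {\rm(D)} and {\rm(M)}. If $r_B=1$, $\phi\in C_c^\infty(B)$ and
$v=\cP^{-1}\phi$, then
$$
\sum_i\mu(B_i)\bigl([v]_{B_i}+[\nabla v]_{B_i}\bigr)
\le C\mu(B)^{1/2}\norm\phi2 .
$$
\end{lemma}

\begin{proof}
Only boundedly many balls $4B_i$ meet $B$. For these we use
$\mu(B_i)\le C\mu(B)$ and $\norm v2+\norm{\nabla v}2\le C\norm\phi2$. On each of
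the others $\cP v=0$, so Lemma~\ref{l: interior} and \eqref{f: L1 mean} give
$$
\mu(B_i)\bigl([v]_{B_i}+[\nabla v]_{B_i}\bigr)\le C\mu(B_i)\sup_{2B_i}|v|
\le C\int_{4B_i}|v|\dmu .
$$
These terms add up to at most $C\norm v1$. The heat semigroup is contractive on
$L^1(M)$, so $\sigma\norm v1\le\norm\phi1\le\mu(B)^{1/2}\norm\phi2$.
\end{proof}

\begin{theorem}\label{t: solvability}
Assume {\rm(D)} and {\rm(M)}.
\begin{enumerate}
\item[(i)] For every $f$ in $Z$ there is $h$ in $Z$ with $\cP h=f$ and
$\norm hZ\le C\norm fZ$.
\item[(ii)] If $h\in Z$ and $\cP^kh=0$, then $h=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), write $f=f_0+\ell$ as in Lemma~\ref{l: WZ}, and set
$$
\langle w,\phi\rangle=\int_Mf_0\,\cP^{-1}\phi\dmu
-\frac1\sigma\int_M\nabla\ell\cdot\nabla\cP^{-1}\phi\dmu,
\qquad\phi\in C_c^\infty(M).
$$
By Lemma~\ref{l: resolvent} the integrals converge absolutely, and
$|\langle w,\phi\rangle|\le C\norm fZ\,\mu(B)^{1/2}\norm\phi2$ when $\phi$ is
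supported in a ball $B$ of radius $1$. Thus $w\in W$ and
$\norm wW\le C\norm fZ$. Taking $\phi=\cP\psi$, with $\psi\in C_c^\infty(M)$, we
see that $\cP w=f_0-\sigma^{-1}\cL\ell$. The function $h=w+\sigma^{-1}\ell$ has
the required properties.

We turn to (ii). By Lemma~\ref{l: WZ}, for a fixed point $o$,
\begin{equation}\label{f: growth}
[h]_{B(x,1)}\le C_h\bigl(1+d(x,o)\bigr)\qquad\forall x\in M .
\end{equation}
By Lemma~\ref{l: interior} and a covering argument, the functions $\cP^jh$,
$j<k$, satisfy the same type of bound. So it suffices to show that
\eqref{f: growth} and $\cP h=0$ force $h=0$. Let $\phi$ and $v$ be as in
Lemma~\ref{l: resolvent}, and let $\eta_R=\min\{1,(2-d(\cdot,o)/R)_+\}$. For
large $R$,
$$
\int_Mh\phi\dmu=\int_M\eta_R\,(h\,\cP v-v\,\cP h)\dmu
=\int_M\nabla\eta_R\cdot(h\nabla v-v\nabla h)\dmu .
$$
Here $|\nabla\eta_R|\le1/R$. If $B_i$ meets the annulus
$\{R\le d(\cdot,o)\le2R\}$, then $[h]_{B_i}+[\nabla h]_{B_i}\le CC_hR$ by
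Lemma~\ref{l: interior}. The last integral is therefore bounded by $CC_h$ times
a tail of the series in Lemma~\ref{l: resolvent}, and tends to $0$ as
$R\to\infty$. Hence $h=0$.
\end{proof}

\section{H\"older estimates and bounded mean oscillation}\label{s: Holder}

The space $BMO(M)$ is defined by the seminorm
$\norm g{BMO}=\sup_{B\in\cB_1}\osc(g,B)$. Under (D), replacing $\cB_1$ by $\cB_s$
gives an equivalent seminorm, by Lemma~\ref{l: WZ} and \eqref{f: osc}. For
$\tau\ge0$ we consider the seminorms
$$
E_\tau(f,B)=\inf\bigl\{[f-V]_B:\ V\in L^2(B),\
(\tau+\cL)^kV\text{ is constant in }B\bigr\}.
$$
Thus $E_\tau(f,B)\le\osc(f,B)$ and $\norm G\GB=\sup_{B\in\cB_s}E_0(G,B)$.

\begin{definition}\label{d: Holder}
Let $Q$ be a monic polynomial. The operator $Q(\cL)$ has the \emph{H\"older
property} if there are $C,\alpha>0$ such that
\begin{equation}\label{f: Holder}
\osc(V,tB)\le C\,t^\alpha\osc(V,B)\qquad\forall t\in(0,1]
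\end{equation}
whenever $B\in\cB_1$, $V\in L^2(B)$ and $Q(\cL)V=0$ in $B$.
\end{definition}

Under (D), by iteration and \eqref{f: osc}, it is enough to find one $\theta$ in
$(0,1)$ such that $\osc(V,\theta B)\le\frac12\osc(V,B)$ for all such $B$ and $V$.
If $\cP^kV$ is constant, then $V$ differs by a constant from a function
annihilated by $\cP^k$. So the H\"older property of $\cP^k$ gives
\eqref{f: Holder} for these $V$ too.

\begin{lemma}\label{l: Campanato}
Assume {\rm(D)}. If $\cP^k$ has the H\"older property, then {\rm(M)} holds, and
\begin{equation}\label{f: Campanato}
\sup_{0<t\le1}\osc(f,tB)\le C\osc(f,B)+C\sup_{0<t\le1}E_\sigma(f,tB)
\end{equation}
for all $B\in\cB_1$ and $f\in L^2(B)$. If $\cL^{k+1}$ has the H\"older property,
then \eqref{f: Campanato} holds with $E_0$ in place of $E_\sigma$.
\end{lemma}

\begin{proof}
If $\cP^kV$ is constant in $B$, then
$|V(c_B)-V_B|\le C\sum_{j\geq0}\osc(V,2^{-j}B)\le C[V]_B$. Applying this to the
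balls $B(x,r_B/2)$, $x\in B/2$, gives (M).

Fix $\theta$ so that $C\theta^\alpha\le1/2$ in \eqref{f: Holder}. If $V$ attains
the infimum in $E_\sigma(f,B)$, then
$$
\osc(f,\theta B)\le\tfrac12\osc(V,B)+[f-V]_{\theta B}
\le\tfrac12\osc(f,B)+C\,E_\sigma(f,B).
$$
Iteration and \eqref{f: osc} give \eqref{f: Campanato}. The same argument applies
to $E_0$.
\end{proof}

The next theorem is a converse to this lemma.

\begin{theorem}\label{t: converse}
Assume {\rm(D)}, and suppose that
\begin{equation}\label{f: a priori}
\norm g{BMO}\le C\sup_{B\in\cB_s}E_\sigma(g,B)
\end{equation}
for all continuous functions $g$ with compact support. Then $\cP^k$ has the
H\"older property.
\end{theorem}

\begin{proof}
In this proof $B\in\cB_1$ has centre $p$, and $V\in L^2(B)$ solves $\cP^kV=0$. Set
$$
S(V,B)=\sup\bigl\{\osc\bigl(V,B(y,\rho)\bigr):\ d(y,p)+\rho\le r_B\bigr\}.
$$

\emph{Step 1. For every $\vep>0$ there is $\Lambda>1$, independent of $B$ and
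$V$, such that}
\begin{equation}\label{f: step1}
\osc(V,\Lambda^{-1}B)\le\vep\,S(V,B).
\end{equation}
Let $\Lambda=2^{m+2}$, with $m$ to be chosen, and put $r=r_B/\Lambda$ and
$r_j=2^jr$. We may assume that $S(V,B)=1$. Let $U=V-V_{B(p,r)}$, so that $\cP^kU$
is constant. Suppose that $1\le j\le m$, $d(y,p)\le3r_j$ and $\rho\le r_j$. Apply
\eqref{f: osc} along the dyadic chain
$$
B(p,r)\subset B(p,2r)\subset\dots\subset B(p,4r_j)\supset B(y,r_j)
\supset B(y,r_j/2)\supset\dots\supset B(y,\rho).
$$
On each of these balls $U$ has oscillation at most $1$, so
\begin{equation}\label{f: chain}
[U]_{B(p,2r_j)}\le Cj,\qquad [U]_{B(y,\rho)}\le C\bigl(j+\log(r_j/\rho)\bigr).
\end{equation}
Define
$$
\chi_j=\min\bigl\{1,(2-d(\cdot,p)/r_j)_+\bigr\},\qquad
g=\sum_{j=1}^m\frac1j\,\chi_jU .
$$
The function $g$ is continuous, with compact support in $B$. Let
$B'=B(y,\rho)$ be any ball in $\cB_s$. If $B'$ misses $B(p,2r_j)$, then
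$E_\sigma(\chi_jU,B')=0$. Otherwise there are two cases. If $\rho\le r_j$, then
$B'\subset B$, and we approximate $\chi_jU$ by $\chi_j(y)U$. By \eqref{f: chain},
$$
E_\sigma(\chi_jU,B')\le\frac\rho{r_j}\,[U]_{B'}
\le Cj\Bigl(\frac\rho{r_j}\Bigr)^{1/2}.
$$
If $\rho>r_j$, we approximate by $0$. By \eqref{f: chain} and \eqref{f: doubling},
$$
E_\sigma(\chi_jU,B')\le
\Bigl(\frac{\mu(B(p,2r_j))}{\mu(B')}\Bigr)^{1/2}[U]_{B(p,2r_j)}
\le Cj\Bigl(\frac{r_j}\rho\Bigr)^{\kappa}.
$$
Dividing by $j$ and summing two geometric series, we get $E_\sigma(g,B')\le C$,
with $C$ independent of $m$. Every $\chi_j$ equals $1$ on $B(p,r)$, so
\eqref{f: a priori} gives
$$
\Bigl(\sum_{j=1}^m\frac1j\Bigr)\osc\bigl(V,B(p,r)\bigr)
=\osc\bigl(g,B(p,r)\bigr)\le C .
$$
For large $m$ this yields \eqref{f: step1}.

\emph{Step 2. If $V$ is bounded, then $S(V,B/4)\le C\osc(V,B)$.}
Put $\delta(x)=r_B-d(x,p)$ and
$$
K=\sup\bigl\{(\delta(x)/r_B)^\nu\osc\bigl(V,B(x,r)\bigr):\ x\in B,\
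r\le\delta(x)/2\bigr\}<\infty .
$$
Let $\Lambda$ correspond to $\vep=2^{-\nu-1}$ in Step 1. Suppose that
$\Lambda r\le\delta(x)/4$. Every ball $B(y,\rho)$ that enters
$S(V,B(x,\Lambda r))$ then satisfies $\delta(y)\ge\delta(x)/2$ and
$\rho\le\delta(y)/2$. Hence
$$
(\delta(x)/r_B)^\nu\osc\bigl(V,B(x,r)\bigr)\le\vep\,2^\nu K=K/2 .
$$
If $\Lambda r>\delta(x)/4$, the left hand side is at most
$C\Lambda^\nu\osc(V,B)$, by \eqref{f: osc}. Therefore $K\le C\osc(V,B)$. Since
$S(V,B/4)\le(4/3)^\nu K$, Step 2 follows.

A general $V$ is bounded on $B/2$, so Step 2 and \eqref{f: osc} give
$S(V,B/8)\le C_0\osc(V,B)$. Step 1 on $B/8$, with $\vep=1/(2C_0)$, now gives a
fixed $\theta$ for which $\osc(V,\theta B)\le\frac12\osc(V,B)$.
\end{proof}

\begin{theorem}\label{t: Poincare}
Assume {\rm(D)}.
\begin{enumerate}
\item[(i)] If {\rm(P)} holds, then so does {\rm(F)}, and $Q(\cL)$ has the
H\"older property for every monic polynomial $Q$.
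\item[(ii)] If {\rm(F)} holds and $\cP^k$ has the H\"older property, then
{\rm(P)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (i). A function $u$ in $C_c^\infty(B)$ vanishes on a ball of radius
$r_B$ contained in $3B$. By \eqref{f: osc}, $[u]_{3B}\le C\osc(u,3B)$, and (P) on
$3B$ gives (F).

By the theorem of Grigor'yan and Saloff-Coste \cite[Chapter~5]{SC}, (D) and (P)
imply that a harmonic function $h$ on a ball $B$ in $\cB_1$ satisfies
$$
|h(x)-h(y)|\le C\bigl(d(x,y)/r_B\bigr)^\alpha\,[h]_B\qquad\forall x,y\in B/4 .
$$
Applying this to $h-h_B$, we may fix $\theta\le1/4$ such that
$\osc(h,\theta B)\le\frac14\osc(h,B)$ for all such $h$ and $B$.

Now let $Q(\cL)V=0$ in $B$. Let $\bV$ be the vector that Lemma~\ref{l: interior}
attaches to the function $V-V_B$ and the polynomial $zQ(z)$. For $t\le1/2$ put
$\omega(t)=\osc(\bV,tB)$ and $n(t)=[\bV]_{tB}$. Then $n(1/2)\le C\osc(V,B)$. Let
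$\bw\in W^{1,2}_0(tB)$ solve $\cL\bw=\cL\bV$ in $tB$. By (F) and the bound
$|\cL\bV|\le Cr_B^{-2}|\bV|$, we have $[\bw]_{tB}\le Ct^2n(t)$. As $\bV-\bw$ is
harmonic,
$$
\omega(\theta t)\le\tfrac14\omega(t)+Ct^2n(t).
$$
Also $n(\theta t)\le n(t)+C\omega(t)$, by \eqref{f: osc}. Thus
$e(t)=\omega(t)+t\,n(t)$ satisfies
$$
e(\theta t)\le(\tfrac14+Ct)\,e(t)\le\tfrac12e(t)
$$
for all $t$ not exceeding a fixed $t_0$. Hence
$\osc(V,\theta^jt_0B)\le2^{-j}e(t_0)\le C2^{-j}\osc(V,B)$, which proves (i).

We turn to (ii). Clearly $\cP$ has the H\"older property. Fix $\theta\le1/2$ with
$C\theta^\alpha\le1/4$ in \eqref{f: Holder}. Let $f$ be real and locally
Lipschitz, let $B\in\cB_1$, and let $w\in W_0^{1,2}(B)$ solve
$\cP w=\cP(f-f_B)$ in $B$. Testing this equation against $w$ and using (F), we get
$[w]_B\le Cr_B[\nabla f]_B+Cr_B^2\osc(f,B)$. Applying \eqref{f: Holder} to
$f-f_B-w$, we find $r_0>0$ such that
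\begin{equation}\label{f: decay}
\osc(f,\theta B)\le\tfrac12\osc(f,B)+Cr_B[\nabla f]_B
\qquad\forall B\in\cB_{r_0}.
\end{equation}
Let $R\le r_0$, $\omega_j(x)=\osc(f,B(x,\theta^jR))$ and
$\gamma(x)=\sup_{\rho\le R}[\nabla f]_{B(x,\rho)}$. If $f$ takes values in an
interval of length $L$, then \eqref{f: decay} gives
$$
\sum_{j\geq m}\omega_j(x)\le2^{1-m}L+CR\,\gamma(x).
$$
Suppose that $d(x,y)\le\theta^{m+1}R$, so that
$B(y,\theta^{m+1}R)\subset B(x,\theta^mR)$. Telescoping the means of $f$, we obtain
$$
|f(x)-f(y)|\le C\sum_{j\geq m}\bigl(\omega_j(x)+\omega_j(y)\bigr)
\le C_12^{-m}L+CR\bigl(\gamma(x)+\gamma(y)\bigr),
$$
with $C_1$ independent of $m$. Fix $m$ so that $C_12^{-m}\le1/2$. Given an
arbitrary $f$, apply this to the truncation of $f$ at the levels $f(x)$ and
$f(y)$. Then $L=|f(x)-f(y)|$, and $\gamma$ does not increase. Therefore
$$
|f(x)-f(y)|\le CR\bigl(\gamma(x)+\gamma(y)\bigr)
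\qquad\text{if }d(x,y)\le\theta^{m+1}R .
$$
Average over $x$ and $y$ in a ball $B$ of radius $\theta^{m+1}R/2$. The weak type
$(1,1)$ of the local maximal operator and Kolmogorov's inequality give
$$
\frac1{\mu(B)}\int_B|f-f_B|\dmu\le Cr_B\,[\nabla f]_{\Lambda B},
\qquad\Lambda=1+2\theta^{-m-1},
$$
for all balls of radius at most $\theta^{m+1}r_0/2$.

In a geodesic space satisfying (D), this weak inequality is known to improve to
(P). Precisely, if it holds for all $B$ with $\Lambda B\subset B_0$, then the
$L^2$ Poincar\'e inequality holds on the ball $B_0$, with a constant that depends
only on $C$, $\Lambda$ and the doubling constant at the scale of $B_0$
\cite[Section~9]{HK}. Given a bound for $r_{B_0}$, we may enlarge $\Lambda$ so
that only balls $B$ of the permitted size occur.
\end{proof}

\section{Hardy-type spaces on arbitrary manifolds}\label{s: background}

The spaces below come from \cite{CMM,MMV1,MMV2,MMV3}. We check that their
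definitions make sense without any geometric hypothesis.

For an open set $\Omega$, let $\cD_0(\Omega)$ be the space of functions in
$C_c^\infty(\Omega)$ with integral zero. We shall use the following
\emph{splitting}. A function $f$ in $L^2(M)$ with integral zero and support in a
compact set $K$ is a finite sum of functions with integral zero, compactly
supported in balls of $\cB_s$. The balls depend only on $K$, the summands have
norm at most $C_K\norm f2$, and they are smooth if $f$ is. Indeed, take a finite
smooth partition of unity $\{\psi_i\}$ on $K$, subordinate to such balls, and test
functions $\phi_i$ of integral one in the same balls. With $c_i=\int\psi_if\dmu$,
$$
f=\sum_i(\psi_if-c_i\phi_i)+\sum_ic_i(\phi_i-\phi_1),
$$
and each $\phi_i-\phi_1$ telescopes along a chain of overlapping balls.

An \emph{$H^1$-atom} is a function $a$ that vanishes off a ball $B$ in $\cB_1$,
has integral zero and satisfies $\norm a2\le\mu(B)^{-1/2}$. The Banach space
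$H^1(M)$ consists of the sums $\sum c_ja_j$ in $L^1(M)$, where the $a_j$ are
$H^1$-atoms and $\{c_j\}\in\ell^1$, normed by the infimum of $\sum|c_j|$. Its dual
is $BMO(M)/\BC$ \cite{CMM}. The usual proof works on any $M$, and gives an
isometry. In one direction it uses the splitting and the Riesz theorem on an
exhaustion of $M$. In the other, truncating a real function $g$ does not increase
its oscillation, so $\sum c_ja_j=0$ implies $\sum c_j\int a_jg\dmu=0$ by dominated
convergence.

The operator $T=\sigma\cP^{-1}$ is a contraction on $L^1(M)$ with strictly
positive kernel, and $\cU=\cI-T$. We claim that $\cU^k$ is injective on $H^1(M)$.
If $f\in L^1(M)$ and $\cU^2f=0$, then the sequence $T^mf=f-m\,\cU f$ is bounded,
so $\cU f=0$. Thus $\cU^kf=0$ implies $Tf=f$. But a nonzero real function with
integral zero changes sign, and so satisfies $\norm{Tf}1<\norm f1$. This proves
the claim.

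\begin{definition}
The space $X^k(M)$ is $\cU^k(H^1(M))$, with the norm
$\norm{\cU^kf}{X^k}=\norm f{H^1}$.
\end{definition}

The bounded functionals on $X^k(M)$ are therefore exactly the maps
$$
\Gamma_g(F)=\langle\cU^{-k}F,g\rangle,\qquad g\in BMO(M),
$$
and $\Vert\Gamma_g\Vert=\norm g{BMO}$.

\begin{definition}
An \emph{$X^k$-atom} associated to $B$ is a function $A$ that vanishes off $B$,
is orthogonal to the $k$-quasi-harmonic functions in $L^2(B)$, and satisfies
$\norm A2\le\mu(B)^{-1/2}$. It is \emph{at scale $s$} if $B\in\cB_s$. The space
$\Xat(M)$ consists of the sums $\sum c_jA_j$ in $L^1(M)$, where the $A_j$ are
$X^k$-atoms at scale $s$ and $\{c_j\}\in\ell^1$, normed by the infimum of
$\sum|c_j|$. The space $\Xfin(M)$ and its norm are defined in the same way, with
finite sums only.
\end{definition}

\begin{remark}
The atoms of \cite{MMV3} are required to be orthogonal only to the functions that
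are $k$-quasi-harmonic near $\overline B$. At the scale used there, this is the
same condition \cite[Proposition~3.5]{MMV3}. In general, under (D), such an atom
is a bounded multiple of an atom associated to $2B$ in our sense.
\end{remark}

A function $V$ in $L^2(B)$ is orthogonal to $(\tau+\cL)^k\cD_0(B)$ exactly when
$(\tau+\cL)^kV$ is constant. Hence
\begin{equation}\label{f: E dual}
E_\tau(f,B)=\sup\Bigl\{\Bigl|\int_Bf\,(\tau+\cL)^ku\dmu\Bigr|:\ u\in\cD_0(B),\
\norm{(\tau+\cL)^ku}2\le\mu(B)^{-1/2}\Bigr\}.
\end{equation}
Likewise, the $X^k$-atoms associated to $B$ span the closure of $\cL^k\cD_0(B)$ in
$L^2(B)$. By the splitting, $\cL^k\cD_0(M)\subset\Xfin(M)$.

We call $g$ and $G$ in $\Lloc(M)$ \emph{related} if $\cP^kg-\cL^kG$ is constant.

\begin{lemma}\label{l: atoms}
Let $A$ be an $X^k$-atom associated to $B$.
\begin{enumerate}
\item[(i)] The function $A$ is in $X^k(M)$, the function $a=\cU^{-k}A$ is in
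$L^2(B)$, and
$$
\Bigl|\int_Baf\dmu\Bigr|\le\bigl(1+\sigma/\lambda_1(B)\bigr)^kE_\sigma(f,B)
\qquad\forall f\in L^2(B).
$$
\item[(ii)] If $g$ and $G$ are related, then $\int AG\dmu=\int ag\dmu$ and
$E_\sigma(g,B)\le E_0(G,B)$.
\item[(iii)] Under {\rm(D)} and {\rm(G)}, $\norm A{X^k}\le C$ whenever $B\in\cB_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $M$ is connected and noncompact, $\lambda_1(B)>0$. By the spectral theorem
and the inequality $\lambda_1(B)\norm v2\le\norm{\cL v}2$, valid for $v$ in
$C_c^\infty(B)$,
\begin{equation}\label{f: comparison}
\norm{\cL^ku}2\le\norm{\cP^ku}2\le\bigl(1+\sigma/\lambda_1(B)\bigr)^k\norm{\cL^ku}2
\qquad\forall u\in\cD_0(B).
\end{equation}
Choose $u_m$ in $\cD_0(B)$ with $\cL^ku_m\to A$ in $L^2(B)$. Then $\cP^ku_m$
converges in $L^2(B)$ to a function $a$ with integral zero, and $\cU^ka=A$. By
the splitting, $a\in H^1(M)$. Now (i) follows from \eqref{f: E dual} and
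\eqref{f: comparison}. If $g$ and $G$ are related, then
$\int g\,\cP^ku\dmu=\int G\,\cL^ku\dmu$ for $u$ in $\cD_0(B)$. With the same two
formulae, this gives (ii). Finally, under (D) and (G), part (i) gives
$|\Gamma_g(A)|\le C\osc(g,B)\le C\norm g{BMO}$, which proves (iii).
\end{proof}

For $G$ in $\Lloc(M)$ we write
$$
I_G(F)=\int_MFG\dmu,\qquad F\in\Xfin(M).
$$
The following is the precise meaning of \eqref{f: duality}. It is the conclusion
of \cite[Lemma~5.5(v) and Theorem~5.8]{MMV3}.

\begin{definition}\label{d: duality}
We say that \emph{the duality holds} for $(k,\sigma,s)$ if, for every $G$ in
$\GB(M)$, the functional $I_G$ has a unique continuous extension to $X^k(M)$, and
the resulting map $\GB(M)/q_k(M)\to X^k(M)^*$ is an isomorphism of Banach spaces.
\end{definition}

\section{The dual of $X^k(M)$}\label{s: dual}

In \cite{MMV3} the dual of $\Xfin(M)$ is deduced from that of $X^k(M)$. We compute
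it directly, on every $M$. We use Malgrange's theorem that $\cL$ maps
$C^\infty(M)$ onto itself on any connected noncompact Riemannian manifold
(\cite{Ma}, combined with unique continuation \cite{Ar}). In particular, we may
fix a smooth function $q$ with $\cL^kq=1$.

\begin{proposition}\label{p: fin}
The map $G\mapsto I_G$ induces an isometry of $\GB(M)/q_k(M)$ onto $\Xfin(M)^*$.
\end{proposition}

\begin{proof}
The norm of $I_G$ is the supremum of $|I_G(A)|$ over the atoms at scale $s$, that
is, $\norm G\GB$. As $M$ is connected, it vanishes exactly when $G\in q_k(M)$.

Let $I\in\Xfin(M)^*$. Fix $\phi_0\in C_c^\infty(M)$ of integral one, and set
$$
D(\phi)=I\Bigl(\cL^k\Bigl(\phi-\phi_0\int_M\phi\dmu\Bigr)\Bigr),
\qquad\phi\in C_c^\infty(M).
$$
For $B$ in $\cB_s$, the Riesz theorem gives $G_B$ in $L^2(B)$ such that
$I(A)=\int AG_B\dmu$ for all atoms $A$ associated to $B$. The functional
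$D-\cL^kG_B$ vanishes on $\cD_0(B)$, so on $C_c^\infty(B)$ it is a multiple of the
integral. After adding a multiple of $q$ to $G_B$, we may assume that
$\cL^kG_B=D$ in $B$. In particular $D$ is a distribution, and $G_B-G_{B'}$ is
smooth on $B\cap B'$.

Let $\{\psi_i\}$ be a smooth partition of unity subordinate to a locally finite
cover by balls $B_i$ in $\cB_s$, and put $G'=\sum\psi_iG_{B_i}$. Then $G'-G_B$ is
smooth on each $B$, so $\cL^kG'-D$ is smooth on $M$. By Malgrange's theorem,
subtracting a smooth function from $G'$ gives $G$ in $\Lloc(M)$ with $\cL^kG=D$.
Since $\cL^k(G-G_B)=0$ in $B$, we have $I=I_G$ on every atom.
\end{proof}

\begin{lemma}\label{l: related}
Assume {\rm(D)} and {\rm(M)}. Every $G$ in $\GB(M)$ is related to a function $g$
such that
$$
\norm gZ+\sup_{B\in\cB_s}E_\sigma(g,B)\le C\norm G\GB .
$$
\end{lemma}

\begin{proof}
Choose a real even function $\varphi$ in $C_c^\infty((-s/2,s/2))$ with integral
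one, whose moments of order $1,\dots,2k+1$ vanish. Set
\begin{equation}\label{f: Phi}
\Phi(t)=\int_\BR\varphi(\xi)\cos(t\xi)\,\mathrm d\xi,\qquad
\Psi(t)=\frac{1-\Phi(t)}{t^{2k+2}} .
\end{equation}
The function $\Psi$ is even, entire, of exponential type at most $s/2$ and square
integrable on $\BR$. By the Paley--Wiener theorem its Fourier transform is
supported in $[-s/2,s/2]$. By finite propagation speed \cite{CGT}, the operators
$\cS=\Phi(\sqrt\cL)$ and $\cT=\Psi(\sqrt\cL)$ enlarge supports by at most $s/2$.
They preserve the domains of all powers of $\cL$. So, if $r_B=s$, they map
$C_c^\infty(B/2)$ into $C_c^\infty(B)$. For $\phi$ in $C_c^\infty(B/2)$,
\begin{equation}\label{f: reproducing}
\phi-\cS\phi=\cL^k(\cL\cT\phi)\qquad\text{and}\qquad\cL\cT\phi\in\cD_0(B).
\end{equation}
In particular, $\cS$ preserves integrals.

The operators $\cI-\cS$ and $\cL^k\cS$ are bounded on $L^2(M)$. Hence the formulae
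$$
\int_MG_0\,\phi\dmu=\int_MG\,(\phi-\cS\phi)\dmu,\qquad
\int_MG_1\,\phi\dmu=\int_MG\,\cL^k\cS\phi\dmu
$$
define functions $G_0$ and $G_1$ in $\Lloc(M)$, and
$$
\cL^kG=\cL^kG_0+G_1 .
$$
Let $r_B=s$. By \eqref{f: reproducing} and \eqref{f: E dual},
$[G_0]_{B/2}\le CE_0(G,B)$. Since $\cS$ maps $\cD_0(B/2)$ into $\cD_0(B)$,
\eqref{f: E dual} also gives $\osc(G_1,B/2)\le CE_0(G,B)$. By Lemma~\ref{l: WZ},
$$
\norm{G_0}W+\norm{G_1}Z\le C\norm G\GB .
$$
Repeated use of Theorem~\ref{t: solvability}(i) gives $h,h_0,\dots,h_k$ in $Z$,
with seminorms at most $C\norm G\GB$, such that $\cP^kh=G_1$ and $\cP^jh_j=G_0$.
Put
$$
g=h+\sum_{j=0}^k\binom kj(-\sigma)^jh_j .
$$
Then $\cP^kg=G_1+(\cP-\sigma)^kG_0=\cL^kG$. The bound for $E_\sigma(g,B)$ follows
from Lemma~\ref{l: atoms}(ii).
\end{proof}

\begin{theorem}\label{t: main}
Let $M$ be a complete connected noncompact Riemannian manifold satisfying
{\rm(D)} and {\rm(G)}. For every integer $k\geq1$ and all $\sigma,s>0$, the
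following are equivalent:
\begin{enumerate}
\item[(i)] the duality holds for $(k,\sigma,s)$;
\item[(ii)] $X^k(M)=\Xat(M)$, with equivalent norms;
\item[(iii)] $(\sigma+\cL)^k$ has the H\"older property.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l: atoms}(iii), atomic series converge in $X^k(M)$, and both
$\Xfin(M)$ and $\Xat(M)$ are continuously included in $X^k(M)$.

Assume (i). By the uniqueness of the extensions, $\Xfin(M)$ is dense in $X^k(M)$.
By Proposition~\ref{p: fin} and the Hahn--Banach theorem, the norms of these two
spaces are equivalent on $\Xfin(M)$. So every $F$ in $X^k(M)$ is the sum of a
series $\sum F_m$ with $\sum\norm{F_m}\Xfin\le C\norm F{X^k}$. This proves (ii).

Assume (ii). For $g$ in $BMO(M)$, Lemma~\ref{l: atoms}(i) and (G) give
$$
\norm g{BMO}=\Vert\Gamma_g\Vert\le C\sup_A|\Gamma_g(A)|
\le C\sup_{B\in\cB_s}E_\sigma(g,B),
$$
where $A$ ranges over the atoms at scale $s$. Theorem~\ref{t: converse} yields
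(iii).

Assume (iii). Then (M) holds, by Lemma~\ref{l: Campanato}. By
Proposition~\ref{p: fin} and the open mapping theorem, it suffices to show that the
restriction map $X^k(M)^*\to\Xfin(M)^*$ is bijective.

To see that it is injective, suppose that $\Gamma_g$ vanishes on $\Xfin(M)$. Then
$\int g\,\cP^ku\dmu=\Gamma_g(\cL^ku)=0$ for all $u$ in $\cD_0(M)$, so $\cP^kg$ is a
constant $c$. Theorem~\ref{t: solvability}(ii), applied to $g-\sigma^{-k}c$, shows
that $g$ is constant. Hence $\Gamma_g=0$.

To see that it is surjective, take $G$ in $\GB(M)$, and let $g$ be as in
Lemma~\ref{l: related}. On balls with radius between $s_1=\min(s,1)$ and $1$, the
oscillation of $g$ is at most $C\norm gZ$. For smaller balls we apply
\eqref{f: Campanato} to the concentric ball of radius $s_1$. We obtain
\begin{equation}\label{f: g BMO}
\norm g{BMO}\le C\norm G\GB .
\end{equation}
By Lemma~\ref{l: atoms}(ii), $\Gamma_g$ extends $I_G$. This proves (i).
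\end{proof}

\begin{corollary}\label{c: Poincare}
Let $M$ be a complete connected noncompact Riemannian manifold.
\begin{enumerate}
\item[(i)] Suppose that the Ricci tensor is bounded from below or, more generally,
that {\rm(D)} and {\rm(P)} hold. Then the duality holds and $X^k(M)=\Xat(M)$, for
all $k$, $\sigma$ and $s$. Up to equivalence of norms, $X^k(M)$ and $\GB(M)$ depend
neither on $\sigma$ nor on $s$.
\item[(ii)] Suppose that {\rm(D)} and {\rm(F)} hold. Then the duality holds for one
triple $(k,\sigma,s)$ if and only if it holds for all triples, and this happens if
and only if {\rm(P)} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Everything except the last sentence of (i) follows at once from
Theorems~\ref{t: Poincare} and~\ref{t: main}. The definition of $X^k(M)$ does not
involve $s$, and that of $\Xat(M)$ does not involve $\sigma$. Finally, let $G$ and
$g$ be as in \eqref{f: g BMO}, and let $s'>0$. By Lemma~\ref{l: atoms},
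$E_0(G,B)\le C_{s'}\osc(g,B)\le C_{s'}\norm G\GB$ for all $B$ in $\cB_{s'}$.
\end{proof}

In the setting of \cite{MMV3}, small balls have smooth boundary and no holes, so
the infimum in \eqref{f: GBMO} may be taken over \emph{global} quasi-harmonic
functions. If the spectral gap is kept, this formulation also survives without
(b) and (d).

\begin{corollary}\label{c: global}
Assume {\rm(D)}, {\rm(P)} and $b>0$. Then
$$
\norm G\GB\le\sup_{B\in\cB_s}\,\inf_{V\in q_k(M)}[G-V]_B\le C\norm G\GB .
$$
\end{corollary}

\begin{proof}
The first inequality is trivial. Suppose that $\norm G\GB=1$, and let $B=B(p,R)$,
with $R=\max(s,1)$. Let $K$ be the union of $\overline B$ and the bounded
components of its complement. Then $K$ is compact,
$\partial K\subset\overline B$, and $M\setminus K$ has no bounded component. Put
$\Omega=\{d(\cdot,K)<1\}$, $\chi=\min\{1,(3-d(\cdot,K))_+\}$ and
$u=\chi\exp(\sqrt b\,d(\cdot,p)/2)$. As $\nabla\chi$ vanishes where
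$d(\cdot,p)>R+3$,
$$
\sqrt b\,\norm u2\le\norm{\nabla u}2\le\tfrac12\sqrt b\,\norm u2+C\mu(B)^{1/2}.
$$
Hence $\int_{\{\chi=1\}}(1+d(\cdot,p))^2\dmu\le C\mu(B)$.

Let $g$ be as in Lemma~\ref{l: related}, and write $g=g_0+\ell$ as in
Lemma~\ref{l: WZ}. Subtracting a constant, we may assume that $\ell(p)=0$. Cover
$\Omega$ by balls of radius $1/4$ with bounded overlap, on which $\chi=1$. This
gives $\norm g{L^2(\Omega)}\le C\mu(B)^{1/2}$. The function
$G'=(\cI+\sigma\cL^{-1})^k(g\mathbf 1_\Omega)$ therefore satisfies $[G']_B\le C$,
and $\cL^k(G-G'-cq)=0$ in $\Omega$ for some constant $c$. A solution of
$\cL^kv=0$ near a compact set whose complement has no bounded component is a
uniform limit, on that set, of global solutions \cite[Lemma~2.1]{MMV3}. So there
is $V$ in $q_k(M)$ with $[G-V]_B\le C$.

By Theorem~\ref{t: Poincare}, $\cL^{k+1}$ has the H\"older property. By
Corollary~\ref{c: Poincare}, $E_0(G-V,\cdot)=E_0(G,\cdot)\le C$ on $\cB_1$.
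Lemma~\ref{l: Campanato} on $B(p,1)$ and \eqref{f: osc} now give
$\osc(G-V,tB)\le C$ for all $t\le1$. Since $q_k(M)$ contains the constants, this is
the required bound for all balls in $\cB_s$ centred at $p$.
\end{proof}

\section{The dual of $\Xat(M)$}\label{s: atomic}

One may also take the atomic space as the basic object. Then the mean value
inequality can replace the H\"older property, and the duality is isometric. The
theorem below sharpens \cite[Corollary~6.2]{MMV3}, where the two norms in (ii) are
shown to be equivalent under (a)--(d). For the analogous question on $H^1$, see
\cite{MM}.

\begin{theorem}\label{t: atomic}
Assume {\rm(D)}, {\rm(G)} and {\rm(M)}.
\begin{enumerate}
\item[(i)] The map $G\mapsto I_G$ induces an isometry of $\GB(M)/q_k(M)$ onto
$\Xat(M)^*$.
\item[(ii)] $\norm F\Xat=\norm F\Xfin$ for every $F$ in $\Xfin(M)$.
\item[(iii)] A linear map from $\Xfin(M)$ to a Banach space that is bounded by $L$
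on the atoms at scale $s$ has a unique bounded extension to $\Xat(M)$, and this
has norm at most $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G\in\GB(M)$. We claim that, if the $A_j$ are atoms at scale $s$ and
$\{c_j\}\in\ell^1$, then
\begin{equation}\label{f: well defined}
\sum_jc_jA_j=0\ \text{ in }L^1(M)\quad\Longrightarrow\quad\sum_jc_jI_G(A_j)=0 .
\end{equation}
Granting this, $I_G$ extends to $\Xat(M)$ with the same norm. As $\Xfin(M)$ is
dense in $\Xat(M)$, Proposition~\ref{p: fin} gives (i). Part (ii) then follows from
the Hahn--Banach theorem, and (iii) from (ii).

To prove the claim, put $a_j=\cU^{-k}A_j$. By Lemma~\ref{l: atoms}(iii) the series
$\sum c_ja_j$ converges in $H^1(M)$. Its sum is zero, since $\cU^k$ is injective.
Thus
\begin{equation}\label{f: zero}
\sum_jc_j\int_Ma_jf\dmu=0\qquad\forall f\in BMO(M).
\end{equation}
Let $g=g_0+\ell$ be given by Lemmata~\ref{l: related} and~\ref{l: WZ}. Since
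$I_G(A_j)=\int a_jg\dmu$ and $\ell\in BMO(M)$, it remains to prove the identity in
\eqref{f: zero} for $f=g_0$. We know that $g_0\in W$ and that
$E_\sigma(g_0,\cdot)\le C$ on $\cB_s$. Here and below $C$ may depend on $G$.

Fix $x$, put $B_i=B(x,2^{-i}\min(s,1))$, and let $V_i$ attain the infimum in
$E_\sigma(g_0,B_i)$. Then $[V_0]_{B_0}\le C$ and $[V_i-V_{i-1}]_{B_i}\le C$. By (M),
$|V_i|\le C(i+1)$ on $B_{i+1}$, whence $[g_0]_{B_{i+1}}\le C(i+1)$. In particular,
$r_B[g_0]_B\le C$ for all $B$ in $\cB_s$. For $R\geq1$ let $\eta_R$ be the cutoff
function used in the proof of Theorem~\ref{t: solvability}. Comparing $\eta_R$
with $\eta_R(c_B)$, we find that, uniformly in $R$,
\begin{equation}\label{f: cutoff}
E_\sigma(\eta_Rg_0,B)\le E_\sigma(g_0,B)+r_B[g_0]_B\le C
\qquad\forall B\in\cB_s .
\end{equation}

Each $\eta_Rg_0$ lies in $BMO(M)$, with a norm that may depend on $R$. Indeed, on
small balls centred in a fixed compact set, the solutions of $\cP^kV=0$ satisfy
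\eqref{f: Holder} with $\alpha=1$. This is the classical interior estimate for the
elliptic operator $\cL\cP^k$, applied to $V-V_B$ in rescaled normal coordinates.
The proof of \eqref{f: Campanato}, which involves only concentric balls, then
bounds the oscillation of $\eta_Rg_0$ on the small balls that meet its support.
On the larger balls in $\cB_1$ we use that $g_0\in W$.

So \eqref{f: zero} holds for $f=\eta_Rg_0$. By \eqref{f: cutoff} and
Lemma~\ref{l: atoms}(i), the integrals $\int a_j\eta_Rg_0\dmu$ are bounded
uniformly in $j$ and $R$. Letting $R\to\infty$, we conclude by dominated
convergence.
\end{proof}

\begin{remark}
The hypotheses of Theorem~\ref{t: atomic} follow from (D) and (P). They also
follow, for all $k$, from the local Sobolev inequality alone: for every $R$ there
are $p>2$ and $C$ such that
$$
\Bigl(\frac1{\mu(B)}\int_B|u|^p\dmu\Bigr)^{1/p}\le Cr_B[\nabla u]_B
\qquad\forall B\in\cB_R\quad\forall u\in C_c^\infty(B).
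$$
This inequality clearly implies (F). By \cite[Section~5.2]{SC} it implies (D) and
the $L^1$ mean value inequality for nonnegative subsolutions of the heat
equation. Suppose that $\cP^kV$ is constant in $B$, and let $\bV$ be as in
Lemma~\ref{l: interior}, with $Q(z)=z(\sigma+z)^k$. Then
$\cL|\bV|^2\le Cr_B^{-2}|\bV|^2$, so $\exp(-Ct/r_B^2)\,|\bV|^2$ is such a
subsolution. Hence $|V(c_B)|\le C[\bV]_{B/2}\le C[V]_B$, and (M) follows.
\end{remark}

\section{Counterexamples}\label{s: examples}

The first example shows that positive injectivity radius and spectral gap do not
imply the duality.

\begin{example}
Let $M=\BR^2$, with the metric $\mathrm dr^2+\psi(r)^2\,\mathrm d\vartheta^2$, where
$\psi(r)=\e^{r^4}\sinh r$. Since $\psi''\geq\psi$, this is a Cartan--Hadamard surface
with curvature at most $-1$. Its injectivity radius is infinite, and $b\geq1/4$ by
McKean's inequality. Moreover $\psi(r)^{-1}\int_0^r\psi\le r^{-3}$, which is
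integrable at infinity. Hence $M$ is stochastically incomplete, and for every
$\sigma>0$ there is a bounded function $h\ne0$ with $\cP h=0$
\cite[Sections~3 and~6]{Gr}. As $h$ is not constant, $\Gamma_h\ne0$. But $h$ is
related to $G=0$, so $\Gamma_h$ vanishes on $\Xfin(M)$ by Lemma~\ref{l: atoms}(ii).
Thus $\Xfin(M)$ is not dense in $X^k(M)$, and the duality fails for all
$(k,\sigma,s)$.
\end{example}

The other two examples use the complete surface $\Sigma=\BR\times(\BR/2\pi\BZ)$,
with the metric
$$
\mathrm dx^2+w(x)^2\,\mathrm d\vartheta^2,\qquad w(x)=\sin^2x+\e^{-x^2}.
$$
A ball of radius $r\le1$ centred at $(x,\vartheta)$ has measure comparable to
$r\min\{r,w(x)+r^2\}$. Indeed, $|w'|\le2$, so for $r\le w(x)/4$ the measure is
comparable to $r^2$. Otherwise the ball lies in the strip $\{|x'-x|<r\}$ and
contains the set $\{|x'-x|<r/2,\ |\vartheta'-\vartheta|<1/8\}$. Furthermore
$\int_{x-r}^{x+r}w\asymp r(w(x)+r^2)$, because $\sqrt w$ is Lipschitz and
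$w\geq\sin^2$. It follows that $\Sigma$ satisfies (D).

For $m$ in $\BZ$ set
$$
f_m(x)=\min\bigl\{1,\ 4^{|m|}\operatorname{dist}
\bigl(x,\BR\setminus[m\pi,(m+1)\pi]\bigr)\bigr\}.
$$
On the support of $\nabla f_m$ we have $w\le C\,16^{-|m|}$. Therefore
\begin{equation}\label{f: fm}
\int_\Sigma f_m\dmu\asymp1,\qquad\norm{\nabla f_m}2\le C\,2^{-|m|}.
\end{equation}

\begin{example}
Let $M$ be the product of $\Sigma$ and the hyperbolic plane. Then $M$ satisfies
(D). It also satisfies (F) and $b\geq1/4$, as one sees by applying the
corresponding inequalities on each hyperbolic slice. On a unit ball $B$ centred at
a point with $x=m\pi$ we have $\osc(f_m,B)\asymp1$, while
$[\nabla f_m]_B\le C2^{-|m|}$. So (P) fails. By Corollary~\ref{c: Poincare}(ii) and
Theorem~\ref{t: main}, the duality and the atomic decomposition fail for all
$(k,\sigma,s)$. In particular, the conditions in Theorem~\ref{t: main} are not
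automatic, even in the presence of a spectral gap.
\end{example}

Finally, Theorem~\ref{t: atomic}, unlike Proposition~\ref{p: fin}, does not extend
to all locally doubling manifolds.

\begin{example}
Let $M=\Sigma$ and $s\geq7$. Let $\Phi$ be as in \eqref{f: Phi}, but with $\varphi$
supported in $(-1/2,1/2)$, and set $u_m=\Phi(\sqrt\cL)f_m/\int f_m\dmu$. The
function $u_m$ is smooth, has integral one, and is supported where
$m\pi-1/2\le x\le(m+1)\pi+1/2$. Since $t^{2k-1}\Phi(t)$ is bounded, \eqref{f: fm}
gives $\norm{\cL^ku_m}2\le C2^{-|m|}$. Hence $F_m=\cL^k(u_{m+1}-u_m)$ is
$C2^{-|m|}$ times an atom associated to a ball of radius $7$, and
$\sum_{m\in\BZ}F_m=0$ in $L^1(M)$.

Take a smooth function $g$ equal to $0$ for $x\le0$ and to $1$ for $x\geq1$, and a
smooth $G$ with $\cL^kG=g$. Then $E_0(G,B)=0$ unless $B$ meets the compact set
$\{0\le x\le1\}$, so $G\in\GB(M)$. However,
$$
\sum_{m\in\BZ}I_G(F_m)=\lim_{m\to\infty}\int_M(u_{m+1}-u_{-m})\,g\dmu=1 .
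$$
Thus $I_G$ is uniformly bounded on atoms, but has no continuous extension to
$\Xat(M)$.
\end{example}

\end{document}
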